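\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Optimal Ricci pinching via fundamental groups]{Optimal Ricci pinching for minimal Legendrian and totally real submanifolds via fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact minimal Legendrian submanifolds of the unit spheres under an upper bound for the largest eigenvalue of the fundamental matrix, that is, a lower bound for the Ricci curvature. For a compact minimal totally real submanifold $M^n$ of $\CP^m(4)$, of any codimension, with $\Ric\ge n/2$, we prove that $\pi_1(M)$ is cyclic and that its order $k$, if larger than one, satisfies
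$\min\Ric\le \frac{k(n+1-k)}{2(k-1)}$.
Equality holds exactly for $\RP^n$ and the standard $\Z_k$-quotients of $SU(k)$, $SU(2k)/Sp(k)$ and $E_6/F_4$. Thus the constant $\frac34(n-2)$ of Montiel, Ros and Urbano is the term $k=3$ of an infinite sequence of sharp constants. We also find, in all dimensions and codimensions, the optimal Ricci bound which forces a minimal submanifold of a sphere to be simply connected. The Veronese embedding of $\RP^n$ is the only borderline case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pinching theorems for minimal submanifolds go back to the following result of J.~Simons \cite{S}. Throughout, manifolds are connected, without boundary and of dimension $n\ge2$.

\begin{thm}
A compact minimal submanifold $M^n\subset S^{n+p}$ whose second fundamental form satisfies $|B|^2<n/(2-\frac1p)$ is totally geodesic.
\end{thm}

Later work has sought the best constants in statements of this kind, and the submanifolds which attain them. Z.~Q.~Lu \cite{Lu} brought the eigenvalues of the fundamental matrix into the problem, and Liu--Yang \cite{LY} found a condition on them which singles out the Clifford tori and the Veronese manifolds. Ge--Jia--Li \cite{GJL} recently proved that the best constant for $|B|^2$ is $n$ when $n\geq3$. For the Ricci curvature, Ejiri \cite{E} classified the simply connected examples with $n\ge4$ and $\Ric\ge n-2$. Far below this bound, the averaging method of Lawson--Simons \cite{LS} still restricts the topology. For instance, Ohnita \cite{O1} proved:

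\begin{thm}\label{Oh}
If a compact minimal submanifold $M^n$ of a unit sphere has $\Ric>\frac n2$, then every stable harmonic map from a compact manifold to $M$ is constant. In particular, $M$ is simply connected.
\end{thm}

Minimal Legendrian submanifolds of $S^{2n+1}$ are the links of special Lagrangian cones, and the Hopf fibration maps them to minimal Lagrangian submanifolds of $\CP^n(4)$. If $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of the fundamental matrix, then the numbers $n-1-\lambda_j$ are the eigenvalues of the Ricci tensor. By the work of Wu--Yang \cite{WY} and Luo--Sun--Yin \cite{LSY}, the first gap in this class is understood:

\begin{thm}
Let $M^n\subset S^{2n+1}$ be a compact minimal Legendrian submanifold. If $|B|^2+\lambda_2\le n+1$, or if $|B|^2\le\frac{(n-1)(n+2)}n$, then $M$ is totally geodesic or covers a Calabi torus.
\end{thm}

For surfaces, Luo--Ma--Yin \cite{LMY} have moreover shown that the Clifford torus is the only embedded minimal Lagrangian torus in $\CP^2$.

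The Calabi torus is a reducible member of Naitoh's list \cite{N,NT} of Lagrangian submanifolds with parallel second fundamental form. The irreducible members are the quotients $\Sigma/\Z_k$ of the following Legendrian submanifolds, where $k\ge3$ in the three middle columns.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\Sigma & S^n & SU(k)/SO(k) & SU(k) & SU(2k)/Sp(k) & E_6/F_4\\ \hline
k & 2 & k & k & k & 3\\
n+1 & n+1 & k(k+1)/2 & k^2 & k(2k-1) & 27\\
\Ric & n-1 & k^2/4 & k^2/2 & k^2 & 18
\end{array}
\end{equation}
All of them have nonnegative sectional curvature, and this property implies that the second fundamental form is parallel \cite{O2,U}. For the Ricci curvature, the best known result is that of Montiel--Ros--Urbano \cite{MRU}, which reaches only the examples with $k\le3$:

\begin{thm}\label{MRU}
A compact minimal Lagrangian submanifold of $\CP^n(4)$ with $\Ric\ge\frac34(n-2)$ is totally geodesic, a flat torus with $n=2$, or locally congruent to one of the four examples in \eqref{table} with $k=3$.
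\end{thm}

In this paper we obtain a sharp Ricci pinching theorem for every $k$. The integer $k$ enters as the order of the fundamental group, and the constants are
\begin{equation}\label{rho}
\rho_k:=\frac{k(n+1-k)}{2(k-1)}=\frac12\Big(n+\frac n{k-1}-k\Big).
\end{equation}
They decrease strictly with $k$, starting from $\rho_2=n-1$, $\rho_3=\frac34(n-2)$ and $\rho_4=\frac23(n-3)$. Also, $\rho_k\ge\frac n2$ if and only if $n\ge k(k-1)$.

\begin{mainthm}\label{m1}
Let $M^n$ be a compact minimal totally real submanifold immersed in $\CP^m(4)$, with $\Ric\ge\frac n2$. Then $\pi_1(M)$ is cyclic. If its order is $k\ge2$, then
\[
\min\Ric\le\frac{k(n+1-k)}{2(k-1)}.
\]
Equality holds if and only if $M$ is congruent to the standard Lagrangian embedding, in a linear subspace $\CP^n$, of one of
\[
\RP^n,\qquad SU(k)/\Z_k,\qquad (SU(2k)/Sp(k))/\Z_k,\qquad (E_6/F_4)/\Z_3.
\]
\end{mainthm}

Both invariants in this inequality are intrinsic, and for each $k$ equality occurs in the dimensions $k^2-1$ and $2k^2-k-1$. As far as we know, this is the first characterization of these two infinite families by a Ricci pinching condition. The inequality also gives a bound free of the dimension: $\Ric\ge(\frac12+\varepsilon)n$ forces $|\pi_1(M)|<1+\frac1{2\varepsilon}$. Corollary \ref{leg} restates the result for Legendrian submanifolds in terms of $\lambda_1$. The family $SU(k)/SO(k)$ has $\Ric<\frac n2$, and we characterize it under an additional length condition in Theorem \ref{structure}.

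Our second result gives the best constant in the last assertion of Theorem \ref{Oh}.

\begin{mainthm}\label{m2}
Let $M^n$ be a compact minimal submanifold immersed in a unit sphere of any dimension. If $\Ric\ge\frac{n(n-1)}{2(n+1)}$, then $M$ is simply connected or is congruent to the Veronese embedding of $\RP^n$.
\end{mainthm}

We should say what is not proved. Main Theorem \ref{m1} gives no rigidity when $\min\Ric<\rho_k$, nor when $M$ is simply connected. In particular it does not contain Theorem \ref{MRU}, which has no topological hypothesis. We expect, but cannot show, that every compact minimal Legendrian submanifold with $\Ric\ge\frac n2$ appears in \eqref{table}.

The paper has three further sections. Section \ref{pre} describes horizontal lifts and the examples \eqref{table}, and collects the analytic lemmas.

In Section \ref{pinch} we follow Synge and Lawson--Simons in averaging the second variation of a shortest loop over projections of ambient vectors. The new point is that these vectors are rotated along the loop, so as to match its holonomy in the Hopf bundle. A fourth-order Wirtinger inequality then controls the remaining term exactly. This gives Main Theorem \ref{m2} and the inequality of Main Theorem \ref{m1}.

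Section \ref{equality} treats the case of equality. We show that the directions of shortest loops are preserved by parallel transport, and deduce that the second fundamental form is parallel. The use of Bony's maximum principle for such an invariance statement is an idea of Brendle--Schoen \cite{BS}.

\section{Preliminaries}\label{pre}

\subsection{Totally real submanifolds and their horizontal lifts}

Let $\lan\cdot,\cdot\ran$ be the Euclidean inner product of $\C^{m+1}$ and $\partial$ its flat connection. An isometric immersion $F$ of an $n$-manifold into $S^{2m+1}$ is \emph{horizontal} if $\lan dF(X),iF\ran=0$ for all $X$. It is \emph{Legendrian} if in addition $m=n$. We identify $X$ with $dF(X)$. Exterior differentiation gives $\lan X,iY\ran=0$, and the second fundamental form $B$ in the sphere is defined by
\[
\partial_XY=\n_XY+B(X,Y)-\lan X,Y\ran F.
\]
Differentiating $\lan Y,iF\ran=0$ and $\lan Y,iZ\ran=0$ shows that $B(X,Y)\perp iF$ and that
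\[
\sigma(X,Y,Z):=\lan B(X,Y),iZ\ran=:\lan A_XY,Z\ran
\]
is totally symmetric. Hence
\begin{equation}\label{BAC}
B(X,Y)=iA_XY+C(X,Y),
\end{equation}
where $C(X,Y)$ is orthogonal to the complex span of $F$ and the tangent space. If $C\equiv0$, this span is constant, so $F$ is Legendrian in the unit sphere of a subspace $\C^{n+1}$. Differentiating the definition of $\sigma$ gives
\begin{equation}\label{dsig}
(\n_W\sigma)(X,Y,Z)=\lan(\n_WB)(X,Y),iZ\ran+\lan C(X,Y),iC(W,Z)\ran,
\end{equation}
and $\n B$ is totally symmetric by the Codazzi equation.

Assume that $F$ is minimal, so that $\tr A_X=0$. For an orthonormal basis $v=e_1,e_2,\dots,e_n$ and $w,w'\perp v$, the Gauss equation reads
\begin{gather}
\lan R(w,v)v,w'\ran=\lan w,w'\ran+\lan B(v,v),B(w,w')\ran-\lan B(v,w),B(v,w')\ran,\label{Gauss}\\
\Ric(v,v)=n-1-\sum_j|B(v,e_j)|^2.\label{Ric}
\end{gather}
In the Legendrian case the \emph{fundamental matrix} is $\big(\tr(A_{e_j}A_{e_l})\big)$, so $n-1-\lambda_1$ is the least eigenvalue of the Ricci tensor.

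An immersion $M^n\to\CP^m(4)$ is \emph{totally real} if the K\"ahler form vanishes on it. The Hopf bundle is then flat over $M$. Consequently the immersion lifts to a horizontal isometric immersion $F:\tM\to S^{2m+1}$ of the universal cover, and $F$ is minimal if and only if $M$ is (see \cite{R}). There is a \emph{holonomy} homomorphism $\chi:\pi_1(M)\to U(1)$ with
\begin{equation}\label{chi}
F\circ\tau=\chi(\tau)F\qquad\text{for every deck transformation }\tau.
\end{equation}
A minimal immersion $M\to S^m\subset\R^{m+1}\subset\C^{m+1}$ is horizontal. It is therefore a special case, with $\chi\equiv1$.

\subsection{The symmetric models}\label{models}

Let $V$ be a simple Euclidean Jordan algebra of rank $k\ge2$, with unit $e$ and inner product $\tr(xy)$; see \cite{FK}. Its dimension is $n+1=k+\frac d2k(k-1)$. Here $d=n-1$ if $k=2$, and otherwise $d\in\{1,2,4\}$ or $(k,d)=(3,8)$. The submanifolds in \eqref{table} are
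\[
\Sigma_V=\{k^{-1/2}\exp(ix):\ x\in V,\ \tr x=0\}\subset V\otimes\C .
\]
They are homogeneous, simply connected, minimal and Legendrian \cite{N,NT}. The determinant is a nonzero constant on $\Sigma_V$, so a scalar which maps one point of $\Sigma_V$ into $\Sigma_V$ is a $k$-th root of unity. Conversely, these roots preserve $\Sigma_V$: if $c$ is a primitive idempotent in the spectral decomposition of $x$, then
\[
e^{2\pi i/k}\exp(ix)=\exp i\big(x+\tfrac{2\pi}ke-2\pi c\big).
\]
Hence $\Sigma_V/\Z_k$ is embedded in $\CP^n$ and has fundamental group $\Z_k$.

For a trace-free unit vector $x$, the curve $z(t)=k^{-1/2}\exp(i\sqrt k\,tx)$ has $z'(0)=ix$ and $z''(0)=-\sqrt k\,x^2$. So $B(ix,iy)$ is the trace-free part of $-\sqrt k\,xy$. If $x$ has eigenvalues $x_1,\dots,x_k$, then multiplication $L_x$ by $x$ has the eigenvalues $x_j$, and $\frac12(x_j+x_l)$ with multiplicity $d$ for $j<l$. Thus $\tr L_x^2=1+\frac d4(k-2)$, and \eqref{Ric} gives
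\begin{equation}\label{modelRic}
\Ric=n-1-(k\tr L_x^2-2)=\frac{dk^2}4=\rho_k .
\end{equation}
For $x=(e-kc)/\sqrt{k(k-1)}$, the curve $z$ has unit speed and satisfies $z(\ell_k)=e^{2\pi i/k}z(0)$, where
\[
\ell_k:=\frac{2\pi\sqrt{k-1}}k .
\]

We shall use Naitoh's classification \cite{N,NT} in the form given in \cite{DLVW}.

\begin{lem}\label{Nai}
A Lagrangian submanifold of $\CP^n(4)$ with $\n\sigma=0$ is either locally a Calabi product, in which case its metric locally splits off a line, or locally congruent to one of the submanifolds $\Sigma_V/\Z_k$.
\end{lem}

\subsection{On Wirtinger's inequality}

\begin{lem}\label{Wir}
Let $k\ge2$, $L>0$ and $\eta=\frac{2\pi}{kL}$. Let $z:\R\to\C^{m+1}$ be $C^1$ and piecewise smooth, with $z(t+L)=e^{2\pi i/k}z(t)$. Then
\begin{gather}
\int_0^L\Big(|z'-i\eta z|^2+k\eta\lan z'-i\eta z,iz\ran\Big)dt\ge0,\label{W1}\\
\int_0^L|z''-i\eta z'|^2dt\ge\int_0^L\Big(k^2\eta^2(|z'|^2-\eta^2|z|^2)+\eta^2|z'-i\eta z|^2\Big)dt.\label{W2}
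\end{gather}
Equality holds in \eqref{W1} only if $z=a_0e^{i\eta t}+a_{-1}e^{i(1-k)\eta t}$ with constant vectors $a_0,a_{-1}$.
\end{lem}

\begin{proof}
Write $z=\sum_{j\in\Z}a_je^{i(\eta+y_j)t}$ with $y_j=jk\eta$. By Parseval's identity, the left side of \eqref{W1} is
\[
L\sum_j y_j(y_j+k\eta)|a_j|^2=Lk^2\eta^2\sum_j j(j+1)|a_j|^2 .
\]
The difference of the two sides of \eqref{W2} is $L\sum_jQ(y_j)|a_j|^2$, where
\[
Q(y)=y^2(y+\eta)^2-k^2\eta^2y(y+2\eta)-\eta^2y^2=y(y^2-k^2\eta^2)(y+2\eta).
\]
Finally, $Q(y_j)=k^3\eta^4j(j^2-1)(jk+2)\ge0$ for every integer $j$.
\end{proof}

If $z$ is a horizontal curve of unit speed in $S^{2m+1}$, then $|z|=|z'|=1$ and $\lan z',iz\ran=0$. In this case \eqref{W1} becomes
\begin{equation}\label{iso}
\eta^2\le\frac1{k-1},\qquad\text{that is,}\qquad L\ge\ell_k,
\end{equation}
and the integrand on the right of \eqref{W2} is the constant $(k^2+1)\eta^2-(k^2-1)\eta^4$.

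\subsection{On Bony's maximum principle}

The first lemma below is due to Bony \cite{Bo}; see also \cite[Proposition 4]{BS}. The second is the Nagumo--Bony--Brezis criterion \cite{Bo,Br}.

\begin{lem}\label{Bony}
Let $u\ge0$ be a smooth function on a Riemannian manifold, and let $V_1,\dots,V_N$ be smooth vector fields such that $\sum_\alpha\Hess u(V_\alpha,V_\alpha)\le K(u+|\n u|)$ for a constant $K$. Then an integral curve of a linear combination of the $V_\alpha$ which starts in $\{u=0\}$ stays in $\{u=0\}$.
\end{lem}

\begin{lem}\label{Nag}
Let $\mathcal C$ be a closed subset of a manifold and $W$ a smooth vector field. If at each point of $\mathcal C$ the vector $W$ is the velocity of a smooth curve lying in $\mathcal C$, then the flow of $W$ preserves $\mathcal C$.
\end{lem}

\section{An optimal pinching theorem on the Ricci curvature}\label{pinch}

From now on $M^n$ is compact, minimal and totally real in $\CP^m(4)$, and $\rho:=\min\Ric>0$. By Myers' theorem, $\tM$ is compact and $\pi_1(M)$ is finite.

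\subsection{A Lawson--Simons type integral inequality}

Let $\tau\ne1$ be a deck transformation, and let $c:[0,L]\to\tM$ be a possibly broken geodesic of unit speed from $x$ to $\tau x$. Put $v=c'$ and $z=F\circ c$, and choose $\eta\in\R$ with $e^{i\eta L}=\chi(\tau)$. For $a\in\C^{m+1}$ define
\begin{equation}\label{fields}
Y_a(t):=(e^{i\eta t}a)^{T},\qquad X_a:=Y_a-\lan Y_a,v\ran v,
\end{equation}
where $(\cdot)^T$ is the orthogonal projection onto the tangent space at $c(t)$. The field $Y_a$ is continuous, and \eqref{chi} gives $Y_a(L)=d\tau\,Y_a(0)$. We write
\[
I(X):=\int_0^L\Big(|\n_vX|^2-\lan R(X,v)v,X\ran\Big)dt,
\]
the integral being taken over the smooth pieces of $c$. The symbol $\sum_a$ denotes summation over a real orthonormal basis of $\C^{m+1}$.

On a smooth piece, let $e_2,\dots,e_n$ be a parallel orthonormal frame of $v^\perp$. As vectors in $\C^{m+1}$, these satisfy $e_j'=B(v,e_j)$. Therefore
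\begin{equation}\label{Xa}
X_a=\sum_{j\ge2}\lan a,e^{-i\eta t}e_j\ran e_j,\qquad
\n_vX_a=\sum_{j\ge2}\big\lan a,e^{-i\eta t}\big(B(v,e_j)-i\eta e_j\big)\big\ran e_j .
\end{equation}
The first formula gives $\sum_a\lan R(X_a,v)v,X_a\ran=\Ric(v,v)$. The second, together with \eqref{Ric} and $\tr A_v=0$, gives
\begin{align*}
\sum_a|\n_vX_a|^2&=\sum_{j\ge2}|B(v,e_j)-i\eta e_j|^2\\
&=(n-1)(1+\eta^2)-\Ric(v,v)-|B(v,v)|^2+2\eta\,\sigma(v,v,v).
\end{align*}
Since $z'=v$ and $z''=B(v,v)-z$, we also have
\[
|z''-i\eta z'|^2=1+\eta^2+|B(v,v)|^2-2\eta\,\sigma(v,v,v).
\]
Combining these formulas, we arrive at
\begin{equation}\label{key}
\sum_aI(X_a)=\int_0^L\Big(n(1+\eta^2)-2\Ric(v,v)-|z''-i\eta z'|^2\Big)dt .
\end{equation}

Now let $\ell(\tau):=\min_xd(x,\tau x)>0$. A geodesic realizing this minimum extends to a geodesic with $c(t+\ell(\tau))=\tau c(t)$, which we call an \emph{axis} of $\tau$. It projects to a closed geodesic of $M$ that is shortest in its free homotopy class. Hence $I\ge0$ on the $\tau$-periodic normal fields, and such a field with $I=0$ is a Jacobi field. Along an axis the fields $X_a$ are $\tau$-periodic. We have proved:

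\begin{pro}\label{p1}
Let $c$ be an axis of $\tau$, let $L=\ell(\tau)$, and let $e^{i\eta L}=\chi(\tau)$. Then
\[
\int_0^L\Big(n(1+\eta^2)-2\Ric(v,v)-|z''-i\eta z'|^2\Big)dt\ge0 .
\]
If equality holds, then $X_a$ is a Jacobi field for every $a\in\C^{m+1}$.
\end{pro}

\subsection{A characterization of the Veronese embeddings}

Suppose that $\tau\ne1$ and $\chi(\tau)=1$. We take $\eta=0$. The function $z'$ is $L$-periodic with mean zero, so the classical Wirtinger inequality gives $\int_0^L|z''|^2dt\ge4\pi^2/L$. By Proposition \ref{p1},
\begin{equation}\label{eta0}
2\rho\le n-\frac{4\pi^2}{L^2}.
\end{equation}
On the other hand, Myers' theorem gives
\begin{equation}\label{Myers}
L\le\operatorname{diam}\tM\le\pi\sqrt{(n-1)/\rho}.
\end{equation}
Hence $2\rho\le n-\frac{4\rho}{n-1}$, that is, $\rho\le\frac{n(n-1)}{2(n+1)}$.

Assume now that $M$ is minimal in a real unit sphere, so that $\chi\equiv1$. Assume also that $\pi_1(M)\neq1$ and $\rho\ge\frac{n(n-1)}{2(n+1)}$. Then both inequalities in \eqref{Myers} are equalities. By Cheng's maximal diameter theorem \cite{Ch}, $\tM$ is a round sphere of curvature $\kappa=\frac n{2(n+1)}$.

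The coordinates of $F$ are eigenfunctions with eigenvalue $n=2(n+1)\kappa$, so they are spherical harmonics of degree two. By do Carmo--Wallach \cite{DW}, an isometric minimal immersion of a round sphere by harmonics of degree at most three is congruent to the standard one. Thus $F$ is the Veronese map. It identifies only antipodal points, so $M=\RP^n$. This establishes Main Theorem \ref{m2}, in the following slightly fuller form.

\begin{thm}\label{Ver}
Let $M^n$ be a compact minimal totally real submanifold of $\CP^m(4)$. If $\Ric>\frac{n(n-1)}{2(n+1)}$, then $\chi$ is injective, so $\pi_1(M)$ is cyclic. A compact minimal submanifold $M^n$ of a unit sphere with $\Ric\ge\frac{n(n-1)}{2(n+1)}$ is simply connected or is the Veronese embedding of $\RP^n$.
\end{thm}

\subsection{The order of the fundamental group}

Suppose that $\chi(\tau)=e^{2\pi i/k}$ with $k\ge2$, and take $\eta=\frac{2\pi}{kL}$ with $L=\ell(\tau)$. Proposition \ref{p1} and \eqref{W2} yield
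\begin{equation}\label{f}
2\rho\le\frac2L\int_0^L\Ric(v,v)\,dt\le f(\eta^2),\qquad f(\xi):=n+(n-k^2-1)\xi+(k^2-1)\xi^2 .
\end{equation}
By \eqref{iso} we have $0<\eta^2\le\frac1{k-1}$, and direct substitution gives
\begin{equation}\label{fends}
f(0)=n,\qquad f\Big(\frac1{k-1}\Big)=2\rho_k .
\end{equation}

If $\rho\ge\frac n2$, then $f(\eta^2)\ge f(0)$. Since $f$ is strictly convex, it is then strictly increasing on $[\eta^2,\infty)$. It follows that $\rho\le\rho_k$, and that equality forces $\eta^2=\frac1{k-1}$. Moreover, Theorem \ref{Ver} shows that $\chi$ maps $\pi_1(M)$ isomorphically onto the group of all roots of unity of some order. We conclude:

\begin{thm}\label{ineq}
Let $M^n$ be a compact minimal totally real submanifold of $\CP^m(4)$ with $\Ric\ge\frac n2$. Then $\pi_1(M)$ is cyclic. If its order is $k\ge2$, then $\min\Ric\le\rho_k$, and in particular $n\ge k(k-1)$. If $\min\Ric=\rho_k$, then the generator $\tau$ with $\chi(\tau)=e^{2\pi i/k}$ satisfies $\ell(\tau)=\ell_k$.
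\end{thm}

\section{Compact minimal totally real submanifolds with $\ell(\tau)=\ell_k$}\label{equality}

In this section we assume only that
\begin{equation}\label{hyp}
2\le k\le n,\qquad \Ric\ge\rho_k,\qquad \chi(\tau)=e^{2\pi i/k},\qquad \ell(\tau)=\ell_k
\end{equation}
for some $\tau\in\pi_1(M)$. Note that $\rho_k>0$. We put
\[
\ell:=\ell_k,\qquad \eta:=\frac{2\pi}{k\ell}=\frac1{\sqrt{k-1}},\qquad s:=\eta-\frac1\eta .
\]

\subsection{The directions of shortest loops}

Let $\mathcal C$ be the set of unit vectors $v\in T_x\tM$, $x\in\tM$, such that $\exp_x(\ell v)=\tau x$. It is a nonempty closed subset of the unit tangent bundle. For $v\in\mathcal C$, the geodesic $c_v(t)=\exp_x(tv)$ is an axis of $\tau$, and all its tangent vectors belong to $\mathcal C$.

For such an axis, equality holds in \eqref{W1}. Hence $z=a_0e^{i\eta t}+a_{-1}e^{-it/\eta}$, and so $z''=isz'-z$. By \eqref{f}, \eqref{fends} and $\Ric\ge\rho_k$, equality also holds in Proposition \ref{p1}, and $\Ric(v,v)=\rho_k$ along $c_v$. Thus:

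\begin{lem}\label{axis}
If $v\in\mathcal C$, then $B(v,v)=isv$ and $\Ric(v,v)=\rho_k$, and every $X_a$ is a Jacobi field along $c_v$.
\end{lem}

So far we may have only a single closed geodesic. The next statement spreads this information over all of $\tM$.

\begin{pro}\label{par}
The set $\mathcal C$ is invariant under parallel transport.
\end{pro}

\begin{proof}
Fix $v_0\in\mathcal C$ with base point $x_0$, and let $y_0=c_{v_0}(\ell/2)$. The point $y_0$ is interior to a minimizing geodesic from $x_0$ to $\tau x_0$. Hence the function
\[
u(x,y):=d(x,y)+d(y,\tau x)-\ell\ge0
\]
is smooth on a small neighborhood $\Omega$ of $(x_0,y_0)$ in $\tM\times\tM$, and it vanishes at $(x_0,y_0)$. Below, $K$ denotes constants which do not depend on the point of $\Omega$.

For $(x,y)\in\Omega$, let $c:[0,L]\to\tM$ be the broken geodesic from $x$ through $y=c(t_1)$ to $\tau x$ formed by the two minimizing segments. Then $L=\ell+u$, and
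\begin{equation}\label{grad}
\n u=\big(d\tau^{-1}c'(L)-c'(0),\ c'(t_1^-)-c'(t_1^+)\big).
\end{equation}
Define $Y_a$ and $X_a$ by \eqref{fields}, with $\hat\eta=\frac{2\pi}{kL}$ in place of $\eta$. Then $V_a(x,y):=(Y_a(0),Y_a(t_1))$ is a smooth vector field on $\Omega$, and it depends linearly on $a$.

Let $(x_r,y_r)$ be the geodesic of $\tM\times\tM$ with initial velocity $V_a(x,y)$. The curve $t\mapsto\exp_{c(t)}(rY_a(t))$ runs from $x_r$ through $y_r$ to $\tau x_r$. Its length is at least $\ell+u(x_r,y_r)$, with equality for $r=0$. The transversal curves of this variation are geodesics, so the second variation of length has no boundary terms. Therefore
\begin{equation}\label{hess}
\Hess u(V_a,V_a)\le I(X_a).
\end{equation}

Extend $z=F\circ c$ to $\R$ by $z(t+L)=e^{2\pi i/k}z(t)$. By \eqref{grad}, the jumps of $z'$ at $0$ and $t_1$ have length at most $|\n u|$. On each of $[0,t_1]$ and $[t_1,L]$, let $\zeta$ be the cubic polynomial which vanishes at both ends, has derivative zero at the right end, and whose derivative at the left end is minus the jump of $z'$ there. Extend $\zeta$ in the same way as $z$. Then $z+\zeta$ is $C^1$, and $|\zeta|+|\zeta'|+|\zeta''|\le K|\n u|$. Since $z,z',z''$ are uniformly bounded, \eqref{W2} applied to $z+\zeta$ gives
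\[
\int_0^L|z''-i\hat\eta z'|^2dt\ge L\big((k^2+1)\hat\eta^2-(k^2-1)\hat\eta^4\big)-K|\n u| .
\]
We combine this with \eqref{key} and \eqref{hess}. As $|\hat\eta-\eta|\le Ku$ and $f(\eta^2)=2\rho_k$, we obtain
\[
\sum_a\Hess u(V_a,V_a)\le L\big(f(\hat\eta^2)-2\rho_k\big)+K|\n u|\le K(u+|\n u|).
\]

Now let $w\in T_{x_0}\tM$ and $a=dF(w)$. By Lemma \ref{Bony}, $u$ vanishes along the integral curve $(x(r),y(r))$ of $V_a$ through $(x_0,y_0)$. So the corresponding broken geodesics are unbroken and have length $\ell$. Their initial vectors $v(r)$ form a smooth curve in $\mathcal C$, with $x'(0)=w$.

Let $J$ be the variation field of the geodesics $c_{v(r)}$ at $r=0$. Its normal part is a Jacobi field which agrees with $X_a$ at $t=0$ and at $t=\ell/2$. By Lemma \ref{axis}, $X_a$ is also a Jacobi field, and these two points are not conjugate. Hence the normal part of $J$ equals $X_a$. Since $|v(r)|=1$, it follows that
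\[
\frac{\n v}{dr}(0)=\frac{\n J}{dt}(0)=\frac{\n X_a}{dt}(0)=0 .
\]
The last equality comes from \eqref{Xa}, because $a$ is tangent at $x_0$ while $B(v_0,e_j)-i\eta e_j$ is normal there.

Thus every horizontal vector of the unit tangent bundle at a point of $\mathcal C$ is the velocity of a curve in $\mathcal C$. Lemma \ref{Nag}, applied to the horizontal lifts of vector fields on $\tM$, completes the proof.
\end{proof}

\subsection{A structure theorem}

Fix $v\in\mathcal C$ and $w\perp v$, and transport $v$ parallelly along a curve tangent to $w$. By Lemma \ref{axis} and Proposition \ref{par}, the identity $B(v,v)=isv$ holds along this curve. Differentiating it in $\C^{m+1}$ gives
\[
\partial_w(B(v,v))=isB(v,w)=-sA_vw+isC(v,w).
\]
Taking normal parts and using the Codazzi equation, we get
\begin{equation}\label{cod}
(\n_vB)(v,w)=isC(v,w).
\end{equation}

Next we use the Jacobi equation along $c_v$. By the first formula in \eqref{Xa}, it holds for all $X_a$ if and only if
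\begin{equation}\label{Jac}
e_j''-2i\eta e_j'-\eta^2e_j+R(e_j,v)v=0\quad\text{in }\C^{m+1},\qquad 2\le j\le n .
\end{equation}
Here $e_j'=iA_ve_j+C(v,e_j)$, and the normal part of $e_j''$ is $(\n_vB)(v,e_j)$. By \eqref{cod}, the normal part of \eqref{Jac} is $i(s-2\eta)C(v,e_j)=0$. Since $s-2\eta=-\eta-\frac1\eta\ne0$ and $C(v,v)=0$, we obtain
\begin{equation}\label{C0}
C(v,\cdot)=0 .
\end{equation}
The tangential part of $e_j''$ is now $-A_v^2e_j$. As $A_vv=sv$, the operator $A_v$ preserves $v^\perp$. The tangential part of \eqref{Jac} and the Gauss equation \eqref{Gauss} give, respectively,
\begin{equation}\label{K}
R(\cdot,v)v=(A_v-\eta)^2,\qquad R(\cdot,v)v=1+sA_v-A_v^2\qquad\text{on }v^\perp .
\end{equation}
Subtracting, and using $\eta s=\eta^2-1$, we find
\begin{equation}\label{quad}
(A_v-\eta)\Big(A_v-\frac s2\Big)=0\qquad\text{on }v^\perp .
\end{equation}
Since $\eta\ne\frac s2$, the space $v^\perp$ is the orthogonal sum of two eigenspaces of $A_v$, one of which may be zero.

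Consider the tensor $T_v(W,Y,Z):=(\n_W\sigma)(v,Y,Z)$. It is symmetric in $Y,Z$. By \eqref{dsig}, \eqref{C0} and the Codazzi equation, it is also symmetric in $W,Y$. Hence it is totally symmetric.

Transport $v$ parallelly along a curve tangent to $W$. The identities $A_vv=sv$ and \eqref{quad} persist along the curve, and the covariant derivative $\dot A$ of $A_v$ is given by $\lan\dot AY,Z\ran=T_v(W,Y,Z)$. Differentiating the two identities gives
\[
\dot Av=0,\qquad \dot A\Big(A_v-\frac s2\Big)+(A_v-\eta)\dot A=0\quad\text{on }v^\perp .
\]
The first shows that $T_v$ vanishes whenever one argument is $v$. The second shows that it vanishes whenever two arguments lie in the same eigenspace of $A_v|_{v^\perp}$. Among any three eigenvectors in $v^\perp$, two lie in the same eigenspace. Therefore
\begin{equation}\label{T0}
(\n\sigma)(v,\cdot,\cdot)=0\qquad\text{for all }v\in\mathcal C .
\end{equation}

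Let $D_x$ be the linear span of $\mathcal C\cap T_x\tM$. By Proposition \ref{par}, $D$ is a nonzero parallel distribution. We claim that $D=T\tM$. For $v\in\mathcal C$ and $w\in D^\perp$, we have $R(w,v)v=0$ because $D$ is parallel. Hence $A_vw=\eta w$ by \eqref{K}. Define a section $H$ of $D$ by
\[
\lan H,X\ran=\sum_\alpha\sigma(X,w_\alpha,w_\alpha)\qquad(X\in D),
\]
where $\{w_\alpha\}$ is an orthonormal basis of $D^\perp$. By \eqref{T0}, the field $H$ is parallel, so $\Ric(H,H)=0$ and thus $H=0$. But $\lan H,v\ran=\eta\dim D^\perp$ for $v\in\mathcal C$. This proves the claim.

Now \eqref{C0} and \eqref{T0} give $C\equiv0$ and $\n\sigma\equiv0$. So $M$ is a Lagrangian submanifold of a linear subspace $\CP^n$ with parallel second fundamental form. Since $\Ric>0$, Lemma \ref{Nai} shows that $F$ is locally congruent to some $\Sigma_V$. If $V$ has rank $r$, then \eqref{modelRic} and Lemma \ref{axis} give $\rho_r=\rho_k$, so $r=k$.

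Both $\tM$ and $\Sigma_V$ are complete, simply connected and real analytic. Hence, after a unitary transformation, $F$ is an isometry of $\tM$ onto $\Sigma_V$. By \eqref{chi}, the group $\pi_1(M)$ acts faithfully on $\Sigma_V$ by scalars, one of which is $e^{2\pi i/k}$. By Subsection \ref{models}, $M=\Sigma_V/\Z_k$. The same subsection and \eqref{iso} show that each $\Sigma_V/\Z_k$ satisfies \eqref{hyp}. We have thus characterized all the examples in \eqref{table}:

\begin{thm}\label{structure}
Let $2\le k\le n$, and let $M^n$ be a compact minimal totally real submanifold of $\CP^m(4)$ with $\Ric\ge\rho_k$. Every loop in $M$ with holonomy $e^{2\pi i/k}$ has length at least $2\pi\sqrt{k-1}/k$. This length is attained if and only if $M$ is congruent to $\Sigma_V/\Z_k\subset\CP^n\subset\CP^m$ for a simple Euclidean Jordan algebra $V$ of rank $k$.
\end{thm}

By \eqref{table}, the models with $\Ric\ge\frac n2$ are all those except $SU(k)/SO(k)$, $k\ge3$. Theorems \ref{ineq} and \ref{structure}, together with \eqref{modelRic}, therefore prove Main Theorem \ref{m1}. Finally, we express the result through the fundamental matrix.

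\begin{cor}\label{leg}
Let $k\ge2$ and $n\ge k(k-1)$. Let $\Sigma^n\subset S^{2n+1}$ be a compact embedded minimal Legendrian submanifold which is invariant under multiplication by $e^{2\pi i/k}$. If
\[
\lambda_1\le\frac{(k-2)(n+k-1)}{2(k-1)}
\]
everywhere, then $\Sigma$ is a great sphere and $k=2$, or $\Sigma$ is congruent to $SU(k)$ or $SU(2k)/Sp(k)$, or $k=3$ and $\Sigma$ is congruent to $E_6/F_4$.
\end{cor}

\begin{proof}
The hypothesis says that $\Ric\ge\rho_k\ge\frac n2$. The quotient $M=\Sigma/\Z_k$ is an immersed minimal Lagrangian submanifold of $\CP^n(4)$, and its fundamental group has order $k'\ge k$. Main Theorem \ref{m1} gives $\rho_k\le\min\Ric\le\rho_{k'}$. Hence $k'=k$, and we are in the case of equality.
\end{proof}

\end{document}
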